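\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eqv}{\Leftrightarrow}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\vde}{\vdash_{\cal R}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Pick}{\mathit{Pick}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\cf}[1]{\lfloor #1 \rfloor}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}

\begin{document}

\title{What is a Constructive Theory?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We characterize the first-order theories that can be expressed, in
intuitionistic logic, by rewrite rules alone and with cut elimination.
They are those that have an {\em extension property}: roughly, a Kripke
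structure satisfying the theory on an upward closed set of worlds can be
corrected outside this set. If such a theory is recursively enumerable, in
a finite language, the rewrite system can be taken finite, confluent and
terminating. In contrast, no effective system with cut elimination
interprets countable choice, Church's thesis or Markov's principle. We
also characterize the propositional theories that have a normalizing
presentation, and show that normalization does not imply super-consistency.
\end{abstract}

A constructive proof that contains no cut and uses no axiom ends with an
introduction rule. This is why a proof of a disjunction tells which side
holds, and why a proof of an existential statement contains a witness.
Axioms break this property. {\em Deduction modulo} \cite{DHK,DW} recovers
it by trading axioms for rewrite rules: instead of assuming
$P \eqv (Q \imp R)$, one lets $P$ rewrite to $Q \imp R$. The trade is
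useful only if every sequent provable modulo the rules has a cut free
proof, and this cannot always be achieved. For instance, no rules can
replace the axiom $P \vee Q$, since a cut free proof of this proposition
would contain a proof of $P$ or a proof of $Q$.

Which theories, then, can be expressed this way? Dowek \cite{Dowek02}
showed that in classical propositional logic the only obstacle is
inconsistency, provided rules are {\em polarized}, and asked how far this
result extends. Burel \cite{Burel11} extended it to finite classical
first-order theories; see also \cite{BK}. In constructive logic,
presentations are known for particular theories, such as simple type
theory, arithmetic and Zermelo set theory \cite{DW,DWarith,DM}. Burel
\cite{Burel09} gave a procedure that handles a large class of axioms, and
proved that the class of theories that have a presentation is not
co-recursively enumerable. Three conditions are clearly necessary:
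consistency, the disjunction property and the witness property. In
\cite{Dowek10}, Dowek asks whether they are sufficient, and counts the
characterization of these theories among the main open problems of the
area.

The three conditions are not sufficient, and in this paper we give one
that is both necessary and sufficient. The starting point is that rewrite
rules act on terms and atomic propositions only. A cut free proof, read
from its root, is thus a proof of pure logic until it meets an atomic
proposition. The most a rewrite system can do is to make the whole theory
available at this point. For a theory with a single axiom $A$, this is
achieved by the rules
$$P(x_1, \ldots, x_n) \lra (P(x_1, \ldots, x_n) \eqv A)$$
We shall see that if any rewrite system presents this theory with cut
elimination, then this one does. We shall also see that this happens
exactly when the theory has a model-theoretic property, the {\em extension
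property}, whose definition does not mention rewriting. The
characterization holds for infinite theories as well. With auxiliary
symbols, it yields finite, confluent and terminating systems (Theorem
\ref{main}). The same analysis of cut free proofs excludes three familiar
principles of constructive mathematics, even if arbitrary symbols may be
added and quantifiers may be relativized (Theorem \ref{choice}).

The name ``extension property'' is borrowed from the theory of unification
in propositional intuitionistic logic, where Ghilardi \cite{Ghilardi}
characterized the projective propositions by the possibility of correcting
a finite Kripke model at its root. Projective propositions of predicate
logic are studied in \cite{DzW}. For propositional theories, the results
of Ghilardi and Iemhoff \cite{Iemhoff} will give us presentations in which
proofs also normalize (Theorem \ref{prop}). Cut elimination is weaker than
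normalization \cite{Hermant}, and with quantifiers we shall see that
normalization cannot always be obtained. Finally, the usual criterion for
normalization is {\em super-consistency} \cite{TVA}, and it was asked in
\cite{Dowek15} whether this criterion is necessary; see also
\cite{Cousineau}. We answer negatively, with a single terminating rule
that has no two-valued model (Theorem \ref{super}).

\section{Presentations}

Languages are many-sorted and countable, sorts are inhabited, and
equality, when present, is an ordinary predicate symbol. The logic is
intuitionistic. We write $\neg A$ for $A \imp \bot$ and $A \eqv B$ for
$(A \imp B) \wedge (B \imp A)$. A {\em theory} is a set of closed
propositions, and $\cT, \Gamma \vdash A$ denotes provability in pure
logic.

\begin{definition}[Rewrite system]
A {\em rewrite system} $\cR$ consists of rules rewriting terms to terms,
and of {\em negative} and {\em positive} rules rewriting atomic
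propositions to propositions. We write $A \lra_- B$ if $B$ is obtained from
$A$ in zero or more steps, using the rules on terms anywhere, the negative
rules at the positive occurrences of $A$ and the positive rules at its
negative occurrences. The relation $\lra_+$ is obtained by exchanging
negative and positive rules. The system is {\em non polarized} if its
negative and positive rules are the same.
\end{definition}

A sequent $\Gamma \vde C$ has a finite set of hypotheses and one
conclusion. The rules are those of intuitionistic sequent calculus, in the
version where hypotheses are kept in the premises, except that the
principal proposition may first be rewritten. A hypothesis is rewritten
with $\lra_-$ and a conclusion with $\lra_+$ \cite{Dowek02}. For instance,
the axiom rule, the cut rule and the rules of implication are
$$\frac{}{\Gamma, A \vde B}~\mbox{if $A \lra_- C \lla_+ B$}
\qquad\qquad
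\frac{\Gamma \vde A \quad \Gamma, A \vde B}{\Gamma \vde B}$$
$$\frac{\Gamma, C \vde A \quad \Gamma, C, B \vde D}{\Gamma, C \vde D}
~\mbox{if $C \lra_- (A \imp B)$}$$
$$\frac{\Gamma, A \vde B}{\Gamma \vde C}~\mbox{if $C \lra_+ (A \imp B)$}$$
The system has {\em cut elimination} if every provable sequent has a cut
free proof.

Ordinary deduction modulo uses a congruence $\equiv$, stable by
substitution, in place of $\lra_-$ and $\lra_+$. It is required to be
{\em non confusing}: two congruent non atomic propositions have the same
head symbol and congruent components. Proposition \ref{regular}, and hence
all our necessary conditions, hold for such congruences with the same
proofs. Conversely, the systems we construct are non polarized and
orthogonal, hence confluent, and can be read in either way.

\begin{definition}[Presentation]
An {\em enrichment} of a language $\cL$ is obtained by adding sorts,
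predicate symbols, and function symbols whose values are in the new sorts.
A {\em presentation} of a theory $\cT$ in $\cL$ is a rewrite system, or a
non confusing congruence, on an enrichment of $\cL$, modulo which the
provable propositions of $\cL$ are exactly the theorems of $\cT$. It is
{\em cut free} if it has cut elimination, for all the sequents of the
enriched language.
\end{definition}

An enrichment adds no term to the sorts of $\cL$, so a presentation must
find its witnesses among the terms of the theory. A more liberal notion is
considered in Section \ref{impossible}.

Call a cut free proof {\em regular} if its logical rules never rewrite a
non atomic principal proposition and, in each axiom rule, at least one of
the propositions $A$ and $B$ is atomic.

\begin{proposition}
\label{regular}
\begin{enumerate}
\item Assume that each element of $\Gamma'$ is a $\lra_-$-reduct of an
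element of $\Gamma$ and that $C \lra_+ C'$. If $\Gamma' \vde C'$ has a cut
free proof, then $\Gamma \vde C$ has one of no greater height.
\item A sequent that has a cut free proof has a regular one.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement, which includes weakening, is proved by induction on
the height. The side conditions are preserved by transitivity of
rewriting, and eigenvariables are renamed when needed.

The second is also proved by induction on the height. Suppose the last
rule rewrites a non atomic principal proposition, say a hypothesis
$A \imp B$ to $A' \imp B'$. Then $A \lra_+ A'$ and $B \lra_- B'$. By the
first statement we can put $A$ and $B$ in place of $A'$ and $B'$ in the
premises, and then use the induction hypothesis. The other connectives are
similar, and for the quantifiers we use the stability of rewriting by
substitution. If the last rule is an axiom with $A$ and $B$ non atomic,
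they have the same head symbol. A left and a right rule then reduce it to
axioms on their components, and we conclude by induction on the size of
$A$ and $B$. \qed
\end{proof}

\begin{example}
The theory $\neg P \imp (Q \vee R)$ is consistent, and it has the witness
property as its language has only proposition symbols. It has the
disjunction property: given two rooted Kripke models, add an isolated
world forcing $P$, then a root forcing no atomic proposition, and the
result is a model. Yet it has no cut free presentation. Indeed, the last
rule of a regular proof of $\neg P \vde Q \vee R$ has one of the premises
$\neg P \vde P$, $\neg P \vde Q$, $\neg P \vde R$, and none of them is
provable in the theory.
\end{example}

\section{The extension property}

Let $\cT$ be a theory in a language $\cL$. Take a new proposition symbol
$U$ and a new copy $P'$ of each predicate symbol $P$ of $\cL$. We write
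$A'$ and $\cT'$ for the copies of $A$ and $\cT$, and we let
$$\cT_U = \{U \imp A \mid A \in \cT\}
\qquad
\Lambda = \{U \imp \forall \bar{x}~(P'(\bar{x}) \eqv P(\bar{x}))
\mid P \in \cL\}$$
The theory $\cT' \cup \Lambda$ proves $\cT_U$.

\begin{definition}[Extension property]
The theory $\cT$ has the {\em extension property} if $\cT' \cup \Lambda$
is a conservative extension of $\cT_U$.
\end{definition}

In a Kripke structure, $U$ denotes an upward closed set of worlds and
$\cT_U$ says that $\cT$ holds on this set. By completeness, the extension
property means the following. After replacing such a structure by one that
validates the same closed propositions, the predicates can be modified
outside $U$ so that $\cT$ holds everywhere.

The same definition in classical logic amounts to consistency. Indeed, if
$U$ is true there is nothing to modify, and if it is false one takes the
product of the structure with a model of $\cT$, reading $P$ on the first
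factor and $P'$ on the second.

\begin{definition}
The proposition $A^+$ is obtained from $A$ by replacing each positive
occurrence of an atomic proposition $\alpha$ by $U \imp \alpha$, and each
negative occurrence by $U \wedge \alpha$. The proposition $A^-$ is
obtained by the opposite replacement. The propositions $\top$ and $\bot$
are not counted as atomic.
\end{definition}

These are the two replacements from which the substitutions of
\cite{Ghilardi} are built. Here the choice between them depends on the
occurrence and not on the symbol.

\begin{proposition}
\label{necessary}
If $\cT$ has a cut free presentation, then $\cT_U \vdash A^+$ for every
theorem $A$ of $\cT$.
\end{proposition}

\begin{proof}
We prove, by induction on a regular proof of a sequent $\Gamma \vde C$ of
$\cL$, that $\cT_U, \Gamma^- \vdash C^+$.

We have $\cT, \Gamma \vdash C$. Under the hypothesis $U$, the propositions
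$B^-$ and $B^+$ are equivalent to $B$, so
$\cT_U, U, \Gamma^- \vdash C^+$. If $\Gamma$ contains an atomic
proposition, then $U$ follows from $\Gamma^-$. If $C$ is atomic, then
$C^+$ is $U \imp C$. In both cases the hypothesis $U$ can be dropped.

Otherwise, the last rule is a logical rule of pure sequent calculus. Its
premises are sequents of $\cL$, since the sorts of $\cL$ have no new
terms. We apply the induction hypothesis, and then the same rule. \qed
\end{proof}

We shall use Lyndon's interpolation theorem for intuitionistic logic
\cite[Section 4.4]{TS} in the following form. If $F$ and $G$ are closed
and $F \vdash G$, there is a closed $I$ such that $F \vdash I$,
$I \vdash G$, and each predicate symbol occurring positively (resp.
negatively) in $I$ does so in both $F$ and $G$. Nothing is required of
sorts and function symbols, and the usual proof by Maehara's method
applies to many-sorted languages.

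\begin{proposition}
\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item The theory $\cT$ has the extension property.
\item For every theorem $A$ of $\cT$, $\cT_U \vdash A^+$.
\item For every proposition $B$ of an enrichment of $\cL$, possibly
containing $U$ but not the symbols $P'$, if $\cT', \Lambda \vdash B$ then
$\cT_U \vdash B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (3) implies (1). The theory $\Lambda$ proves
$(U \wedge P(\bar{x})) \imp P'(\bar{x})$ and
$P'(\bar{x}) \imp (U \imp P(\bar{x}))$. By induction on $A$, it thus
proves $A^- \imp A'$ and $A' \imp A^+$. Hence (1) implies (2).

Assume (2) and $\cT', \Lambda \vdash B$, where we may suppose $B$ closed.
For each of the finitely many symbols $P$ of $\cL$ involved, take new
symbols $P^{\downarrow}$ and $P^{\uparrow}$. Let $F$ be the conjunction of
the axioms of $\cT'$ that are used and of the propositions
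$$\forall \bar{x}~(P^{\downarrow}(\bar{x}) \imp P'(\bar{x}))
\qquad
\forall \bar{x}~(P'(\bar{x}) \imp P^{\uparrow}(\bar{x}))$$
Let $G$ be the conjunction of the propositions
$$\forall \bar{x}~((U \wedge P(\bar{x})) \imp P^{\downarrow}(\bar{x}))
\qquad
\forall \bar{x}~(P^{\uparrow}(\bar{x}) \imp (U \imp P(\bar{x})))$$
Together, $F$ and $G$ imply the axioms of $\Lambda$ that are used, so
$F \vdash G \imp B$. Let $I$ be an interpolant. Its only predicate symbols
are the $P^{\downarrow}$, occurring negatively, and the $P^{\uparrow}$,
occurring positively. Their arguments are terms of $\cL$, so the
quantifiers of $I$ on new sorts are vacuous and can be deleted.

Let $A$ be obtained from $I$ by writing $P$ for $P^{\downarrow}$ and
$P^{\uparrow}$. Substituting $P$ for $P'$, $P^{\downarrow}$ and
$P^{\uparrow}$ in $F \vdash I$ gives $\cT \vdash A$, hence
$\cT_U \vdash A^+$. Substituting $U \wedge P(\bar{x})$ for
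$P^{\downarrow}(\bar{x})$ and $U \imp P(\bar{x})$ for
$P^{\uparrow}(\bar{x})$ in $I, G \vdash B$ gives $A^+ \vdash B$. Thus
$\cT_U \vdash B$. \qed
\end{proof}

The condition can be checked without any analysis of proofs. As an
illustration, recall that {\em Harrop propositions} are generated from the
atomic ones, $\top$ and $\bot$ by conjunction, universal quantification and
implication with an arbitrary premise.

\begin{proposition}
\label{harrop}
A consistent set of closed Harrop propositions has the extension property.
\end{proposition}

\begin{proof}
Assume $\cT', \Lambda \vdash B$. Take a further copy $\cT''$ of $\cT$, and
let $H^{\circ}$ be obtained from $H$ by substituting
$(U \imp P(\bar{x})) \wedge (\neg U \imp P''(\bar{x}))$ for $P'(\bar{x})$.
This substitution makes $\Lambda$ provable. For $H \in \cT'$ we have
$\cT_U, \cT'' \vdash (U \vee \neg U) \imp H^{\circ}$. By induction on the
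Harrop proposition $H$, using $\neg\neg(U \vee \neg U)$ for $\bot$, the
proposition $(U \vee \neg U) \imp H^{\circ}$ implies $H^{\circ}$. Hence
$\cT_U, \cT'' \vdash B$. An interpolant between $\cT''$ and the rest of
this sequent has no predicate symbol, so it is equivalent to $\top$ or to
$\bot$. As $\cT$ is consistent, it is equivalent to $\top$, and
$\cT_U \vdash B$. \qed
\end{proof}

This covers the negative translations of consistent classical theories,
but also theories that have no classical model, such as
$\neg \forall x~(P(x) \vee \neg P(x))$.

\section{From the extension property to rewrite rules}

In this section, $\cT$ is a theory in $\cL$ that has the extension
property.

\subsection{Cut elimination}

To obtain terminating systems, we shall give dummy arguments to the
predicate symbols. Let $k \geq 0$. The language $\hat{\cL}$ has the sorts
and function symbols of $\cL$, and a new sort with a single constant $c$.
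In place of each predicate symbol $P$, it has a symbol $\hat{P}$ with $k$
more arguments, of the new sort. We write $\hat{A}$ for the result of
replacing each $P(\bar{t})$ in $A$ by $\hat{P}(\bar{c},\bar{t})$, where
$\bar{c} = c, \ldots, c$. The atomic propositions of this form are called
{\em active}. A sequent of $\hat{\cL}$ is {\em valid} if it is provable
from $\hat{\cT}$ in pure logic. Erasing the new arguments shows that
$\hat{\cT} \vdash \hat{A}$ if and only if $\cT \vdash A$.

When $k = 0$ we omit the new sort, so that $\hat{\cL}$ is a copy of $\cL$
and all its atomic propositions are active.

\begin{proposition}
\label{key}
Let $\cR$ be a rewrite system on $\hat{\cL}$ and $E$ a closed theorem of
$\hat{\cT}$. Assume that
\begin{itemize}
\item[(a)] every sequent provable modulo $\cR$ is valid,
\item[(b)] a valid sequent has a cut free proof whenever one of its
hypotheses is $E$, or one of its hypotheses is active, or its conclusion
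is active.
\end{itemize}
Then every valid sequent has a cut free proof.
\end{proposition}

\begin{proof}
Let $\Gamma \vde C$ be valid. We first translate it using the extension
property. We then interpret the translation in the algebra of contexts of
Okada \cite{Okada}, see also \cite{HL}.

\smallskip\noindent{\em The translation.}
Take a new $k$-ary predicate symbol $K$, and let $\Theta$ consist of the
universal closures of the propositions
$$K(\bar{c}) \qquad K(\bar{y}) \vee \neg K(\bar{y}) \qquad
K(\bar{y}) \imp (\hat{P}(\bar{y},\bar{x}) \eqv P(\bar{x}))$$
For $\alpha = \hat{P}(\bar{s},\bar{t})$, let
$$\alpha^{\ominus} = (K(\bar{s}) \imp U) \wedge \alpha \qquad
\alpha^{\oplus} = (K(\bar{s}) \imp U) \imp \alpha$$
$$\alpha^{\circ} = (K(\bar{s}) \wedge P'(\bar{t})) \vee
(\neg K(\bar{s}) \wedge \alpha)$$
Extend $\ominus$ and $\oplus$ to all the propositions of $\hat{\cL}$
according to polarity, as for $A^-$ and $A^+$, and extend $\circ$ as a
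substitution.

By cases on $K(\bar{s})$, the theory $\Theta \cup \Lambda$ proves
$\alpha^{\ominus} \imp \alpha^{\circ}$ and
$\alpha^{\circ} \imp \alpha^{\oplus}$. Hence it proves
$A^{\ominus} \imp A^{\circ}$ and $A^{\circ} \imp A^{\oplus}$ for every
$A$. By substitution, $\hat{\cT}^{\circ}, \Gamma^{\circ} \vdash C^{\circ}$,
and $\hat{\cT}^{\circ}$ follows from $\cT'$ and $K(\bar{c})$. Thus
$\cT', \Lambda, \Theta, \Gamma^{\ominus} \vdash C^{\oplus}$. By
Proposition \ref{criterion}(3),
\begin{equation}
\label{translated}
\cT_U, \Theta, \Gamma^{\ominus} \vdash C^{\oplus}
\end{equation}

\smallskip\noindent{\em The algebra.}
A {\em context} is a finite set of propositions of $\hat{\cL}$. Let
$\cf{\Delta \vde D}$ be the set of the contexts $\Sigma$ such that
$\Sigma, \Delta \vde D$ has a cut free proof. We write it $\cf{D}$ when
$\Delta$ is empty. Call {\em closed} the intersections of such sets. They
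form a complete lattice, and by weakening each of them is upward closed.
If $X$ and $Y$ are closed, so is
$$X \imp Y = \{\Sigma \mid \Sigma \cup \Delta \in Y
\mbox{ for all } \Delta \in X\}$$
For a closed $Z$, we have $Z \cap X \subseteq Y$ if and only if
$Z \subseteq (X \imp Y)$. So this lattice is a complete Heyting algebra.

Say that a closed set $X$ {\em fits} $A$ if
$\{A\} \in X \subseteq \cf{A}$. The greatest and least elements fit $\top$
and $\bot$. If $X$ fits $A$ and $Y$ fits $B$, then their meet, join and
implication fit $A \wedge B$, $A \vee B$ and $A \imp B$. If $X_t$ fits
$[t/x]A$ for every term $t$, then the meet and the join of the $X_t$ fit
$\forall x~A$ and $\exists x~A$. In each case the inclusion is given by
the right rule. The membership is given by the left rule, applied to each
set $\cf{\Delta \vde D}$ containing the closed set in question. For the
rules with an eigenvariable, one takes a fresh variable for $t$.

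We detail the case of implication. If $\Sigma \in (X \imp Y)$, then
$\Sigma \cup \{A\} \in Y \subseteq \cf{B}$, so $\Sigma \in \cf{A \imp B}$.
If $\Sigma \in X$ and $Y \subseteq \cf{\Delta \vde D}$, then
$\Sigma \vde A$ and $B, \Delta \vde D$ have cut free proofs, and so has
$\Sigma, A \imp B, \Delta \vde D$. Thus $\{A \imp B\} \in (X \imp Y)$.

\smallskip\noindent{\em The model.}
We interpret each sort by the set of its terms, open or closed, and each
term by itself. An atomic proposition $\alpha$ of $\hat{\cL}$ has the
value $|\alpha| = \cf{\alpha}$, and $P(\bar{t})$ has the value of
$\hat{P}(\bar{c},\bar{t})$. The value of $K(\bar{s})$ is the greatest
element if $\bar{s} = \bar{c}$ and the least one otherwise. Finally, $|U|$
is the intersection of the sets $\cf{\Delta \vde D}$ for all the valid
sequents $\Delta \vde D$. The theory $\Theta$ holds in this model.

As $|\alpha|$ fits $\alpha$, the set $|A|$ fits $A$ for every proposition
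$A$ of $\hat{\cL}$. Let $A \in \cT$, and assume
$|A| = |\hat{A}| \subseteq \cf{\Delta \vde D}$. Then
$\hat{A}, \Delta \vde D$ is provable, so $\Delta \vde D$ is valid by (a),
and $|U| \subseteq \cf{\Delta \vde D}$. Hence $|U| \subseteq |A|$, and
$\cT_U$ holds in the model.

We now check that $|\alpha^{\ominus}|$ and $|\alpha^{\oplus}|$ fit
$\alpha$. If $\alpha$ is not active, both are $\cf{\alpha}$. If it is
active, they are $|U| \cap \cf{\alpha}$ and $|U| \imp \cf{\alpha}$. The
first fits $\alpha$ because $\{\alpha\} \in |U|$ by (b). The second
contains $\{\alpha\}$. Let $\Sigma$ be one of its elements. As
$\{E\} \in |U|$ by (b), the sequent $\Sigma, E \vde \alpha$ is provable.
So $\Sigma \vde \alpha$ is valid by (a), and $\Sigma \in \cf{\alpha}$ by
(b).

It follows that $|A^{\ominus}|$ and $|A^{\oplus}|$ fit $A$ for every $A$.
By (\ref{translated}) and soundness,
$$\Gamma \in \bigcap_{A \in \Gamma} |A^{\ominus}|
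\subseteq |C^{\oplus}| \subseteq \cf{C}$$
Thus $\Gamma \vde C$ has a cut free proof. \qed
\end{proof}

\subsection{The rules}

Condition (b) is obtained by a self-reference in the style of Curry's
paradox. Such rules also appear in the examples of \cite{Hermant}, and the
way they are used here is akin to the cut simulation of \cite{BBK}.
Termination is obtained by hiding atomic propositions behind a Leibniz
equality, as in the terminating counterexample of \cite{DW}.

\begin{proposition}
\label{rules}
\begin{enumerate}
\item If $\cT$ has a single axiom $A$, then the rules
$P(\bar{x}) \lra (P(\bar{x}) \eqv A)$ form a cut free presentation of
$\cT$.
\item If $\cT$ and $\cL$ are finite, then $\cT$ has a cut free
presentation that is non polarized, finite, orthogonal and terminating.
\item In all cases, $\cT$ has a cut free presentation that is non
polarized and orthogonal.
\end{enumerate}
\end{proposition}

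\begin{proof}
We apply Proposition \ref{key} three times. Condition (a) holds each time,
because the two sides of each rule are equivalent in the theory.

(1) Take $k = 0$ and $E = A$. A valid sequent that has the hypothesis $A$
is provable in pure logic, so it has a cut free proof by Gentzen's
theorem. If a valid sequent has an atomic hypothesis $\alpha$, the rule
$\wedge$-left adds the hypothesis $\alpha \imp A$. The rule $\imp$-left,
whose first premise is an axiom, then adds $A$. If $\Gamma \vde \alpha$ is
valid, the right rules reduce it to $\Gamma, \alpha \vde A$ and
$\Gamma, A \vde \alpha$, which fall under the previous cases.

(2) Let $A$ be the conjunction of the axioms and take $k = 2$. For an
active proposition $\alpha = \hat{P}(c,c,\bar{t})$, let
$$\langle \alpha \rangle = \forall y~
(\forall z~(\hat{P}(c,z,\bar{t}) \imp \hat{P}(y,z,\bar{t}))
\imp \hat{P}(y,c,\bar{t}))$$
This proposition is equivalent to $\alpha$ in pure logic: take $y = c$ in
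one direction and $z = c$ in the other. Let $E$ be obtained from $\hat{A}$
by replacing each atomic proposition $\alpha$ by $\langle \alpha \rangle$.
For each $\alpha = \hat{P}(c,c,\bar{x})$, take the rule
$$\alpha \lra (\langle \alpha \rangle \eqv E)$$

As before, Gentzen's theorem handles the valid sequents that have the
hypothesis $E$. An active hypothesis $\alpha$ yields $E$, since
$\alpha \vdash \langle \alpha \rangle$ has a cut free proof in pure logic.
A valid sequent $\Gamma \vde \alpha$ reduces to
$\Gamma, E \vde \langle \alpha \rangle$ and
$\Gamma, \langle \alpha \rangle \vde E$. In the latter, $\forall$-left
with $c$ and $\imp$-left add the active hypothesis $\alpha$. So (b) holds.

To include $\cL$ in the language, we add the rules
$P(\bar{x}) \lra \hat{P}(c,c,\bar{x})$. They rewrite a provable sequent to
a valid sequent of $\hat{\cL}$, so cut elimination is preserved by
Proposition \ref{regular}(1). The system is orthogonal. It terminates
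because no instance of $\langle \alpha \rangle \eqv E$ contains a redex.

(3) Enumerate the axioms as $A_0, A_1, \ldots$, padding with $\top$ if
necessary. Add new proposition symbols $E_0, E_1, \ldots$ to $\cT$, as
axioms. This extension is conservative. It has the extension property, as
is seen by substituting $\top$ for the $E'_n$ and using Proposition
\ref{criterion}(3). Take $k = 0$, $E = E_0$ and the rules
$$E_n \lra (E_n \imp (A_n \wedge E_{n+1} \wedge E_0))
\qquad
P(\bar{x}) \lra (E_0 \wedge (E_0 \imp P(\bar{x})))$$
From a hypothesis $E_n$, the left rules yield $A_n$, $E_{n+1}$ and $E_0$.
By iteration they yield any finite set of axioms, and Gentzen's theorem
applies. A hypothesis $P(\bar{t})$ yields $E_0$. A conclusion $E_n$ gives
the hypothesis $E_n$ by $\imp$-right. A conclusion $P(\bar{t})$ gives two
valid sequents, one with the conclusion $E_0$ and one with the hypothesis
$E_0$. So (b) holds. \qed
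\end{proof}

\subsection{Finiteness}

We now remove the finiteness assumption on the axioms, with a satisfaction
predicate, following Kleene, Craig and Vaught \cite{CV}. The point to
check is that the extension property survives.

\begin{proposition}
\label{finite}
If $\cL$ is finite and $\cT$ is recursively enumerable, then $\cT$ has a
finite conservative extension $\cS$, in a finite enrichment of $\cL$, that
has the extension property.
\end{proposition}

\begin{proof}
Add a sort of codes and a sort of stacks. Stacks are built with a constant
$\nil$ and a symbol $::$ for each sort of $\cL$. Codes are built with $0$,
$s$, $\mathit{copy}$ and a dotted symbol for each connective, each
quantifier on a sort of $\cL$ and each symbol of $\cL$. The first axioms
of $\cS$ are the universal closures of the following equivalences, where
$\diamond$ is a binary connective and $Q$ a quantifier.
$$\begin{array}{rcl}
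\Sat(\dot{\top},e) &\eqv& \top\\
\Sat(\dot{\bot},e) &\eqv& \bot\\
\Sat(a \mathbin{\dot{\diamond}} b,e) &\eqv& (\Sat(a,e) \diamond \Sat(b,e))\\
\Sat(\dot{Q}(a),e) &\eqv& Q x~\Sat(a,x::e)\\
\Sat(\dot{P},x_m::\cdots::x_1::e) &\eqv& P(x_1,\ldots,x_m)\\
\Sat(\dot{f}(a),x_m::\cdots::x_1::e) &\eqv& \Sat(a,f(x_1,\ldots,x_m)::e)\\
\Sat(\mathit{copy}(n,a),e) &\eqv& \Pick(n,a,e,e)\\
\Pick(0,a,x::d,e) &\eqv& \Sat(a,x::e)\\
\Pick(s(n),a,x::d,e) &\eqv& \Pick(n,a,d,e)
\end{array}$$
From a closed proposition $A$ one computes a closed term $\code{A}$ such
that these axioms prove $\Sat(\code{A},\nil) \eqv A$. The code of an
atomic proposition pushes its arguments on the stack, in postfix order,
fetching the variables with $\mathit{copy}$. The left hand sides above do
not overlap, and the total size of the codes decreases from left to right.
So these equivalences can be read as a recursive definition on terms.

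As definite Horn clauses define all recursively enumerable sets
\cite{Tarnlund}, there is a finite set of such clauses on codes, with new
symbols, from which $\Ax(t)$ is derivable exactly when $t = \code{A}$ for
some $A \in \cT$. The remaining axioms of $\cS$ are these clauses and
$\forall a~(\Ax(a) \imp \Sat(a,\nil))$. Thus $\cS$ proves $\cT$.

Recall that every theory has a Kripke model that validates exactly its
theorems and in which the domain of each world is the set of closed terms
over some additional constants. Take such a model of
$\cS_U \cup \cT' \cup \Lambda$, where $\Lambda$ concerns the symbols of
$\cL$ only. We interpret in it the copies of the new predicate symbols.
\begin{itemize}
\item The predicates $\Sat'$ and $\Pick'$ are defined from the $P'$ by the
recursion above. On the arguments that match no left hand side, they are
equal to $\Sat$ and $\Pick$.
\item For a predicate $H$ of the Horn clauses, a world forces
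$H'(\bar{t})$ if $H(\bar{t})$ is derivable from the clauses, or if this
world forces $U \wedge H(\bar{t})$.
\end{itemize}
The worlds forcing $U$ force $\cS$, so in these worlds each new predicate
coincides with its copy. For $\Sat$ and $\Pick$ this is proved by
induction on the size of the codes. The copies of the equivalences and of
the Horn clauses hold in every world. If a world forces $\Ax'(t)$, then
either it forces $U$, or $t = \code{A}$ with $A \in \cT$. In both cases it
forces $\Sat'(t,\nil)$. Hence $\cS'$ holds, as well as the axioms
$\Lambda$ for the whole language of $\cS$.

So, if a proposition $B$ without copies follows from $\cS'$ and these
axioms, then $\cS_U, \cT', \Lambda \vdash B$. By Proposition
\ref{criterion}(3), $\cS_U, \cT_U \vdash B$, and thus $\cS_U \vdash B$.

For conservativity, take a term model of $\cT$ with the new sorts and
function symbols. Define $\Sat$ and $\Pick$ by the same recursion, false
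when no left hand side matches, and the Horn predicates by derivability.
This gives a model of $\cS$, whose valid propositions of $\cL$ are
theorems of $\cT$. \qed
\end{proof}

Propositions \ref{necessary}, \ref{criterion}, \ref{rules} and
\ref{finite} together give the characterization.

\begin{theorem}
\label{main}
For an intuitionistic first-order theory $\cT$, the following conditions
are equivalent.
\begin{enumerate}
\item $\cT$ has a cut free presentation.
\item $\cT$ has the extension property.
\item $\cT_U \vdash A^+$ for every theorem $A$ of $\cT$.
\item $\cT$ has a cut free presentation by a non polarized orthogonal
system.
\end{enumerate}
If they hold and $\cT$ is recursively enumerable in a finite language,
this system can be taken finite and terminating. If they hold and $\cT$
has a single axiom $A$, the rules $P(\bar{x}) \lra (P(\bar{x}) \eqv A)$
form a cut free presentation with no new symbol.
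\end{theorem}

In particular, as far as cut elimination is concerned, polarized and non
polarized systems express the same theories. The comparison of the two was
left open in \cite{Dowek02}.

\section{Choice, Church's thesis and Markov's principle}
\label{impossible}

Arithmetic has no cut free presentation in the above sense, because it
proves the open proposition $x = 0 \vee \neg x = 0$ \cite{Dowek10}. It is
expressed in \cite{DWarith} by relativizing its quantifiers. We now allow
this, as well as arbitrary new symbols.

\begin{definition}[Interpretation]
An {\em interpretation} of a theory $\cT$ in a system $\cR$, on any
language, is a translation $A \mapsto A^*$ such that $A^*$ is provable
modulo $\cR$ for every closed theorem $A$ of $\cT$. It must introduce no
free variable, commute with the connectives, including $\bot$, and satisfy
$$(\forall x~A)^* = \forall x~(D(x) \imp A^*) \qquad
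(\exists x~A)^* = \exists x~(D(x) \wedge A^*)$$
for a proposition $D(x)$ depending only on the sort of $x$. It is
{\em effective} if the set of the closed $A$ such that $A^*$ is provable
is recursively enumerable, and {\em faithful} if this set is that of the
closed theorems of $\cT$.
\end{definition}

A computable interpretation in a recursively enumerable system is
effective, and so is any faithful interpretation of a recursively
enumerable theory. By Theorem \ref{main}, a theory has a faithful
interpretation in a system with cut elimination exactly when it has one in
a theory with the extension property.

Let HA be Heyting arithmetic. {\em Markov's principle} gives
$\neg\neg S \imp S$ for every $\Sigma_1$ proposition $S$. {\em Countable
choice} is the scheme
$$\forall x \exists y~A(x,y) \imp \exists f \forall x~A(x,f(x))$$
where $f$ belongs to a new sort of functions. {\em Church's thesis} is the
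same scheme where $f$ is the index of a program, asserted to halt on $x$.
All three are compatible with the disjunction and numerical witness
properties for closed propositions \cite{Troelstra}.

Call a {\em denial} a proposition generated from $\bot$ by universal
quantification and implication with an arbitrary premise.

\begin{proposition}
\label{denial}
Assume that $\cR$ has cut elimination and that $\Gamma$ is a set of
denials. If $\Gamma \vde A \vee B$ is provable, then so is $\Gamma \vde A$
or $\Gamma \vde B$.
\end{proposition}

\begin{proof}
Go up a regular proof, taking the second premise of each $\imp$-left. All
the hypotheses met are denials that follow from $\Gamma$. None is atomic,
so one reaches $\bot$-left or $\vee$-right. \qed
\end{proof}

\begin{theorem}
\label{choice}
The extensions of HA with Markov's principle, with Church's thesis, and
with countable choice have no effective interpretation in a system that
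has cut elimination.
\end{theorem}

\begin{proof}
Assume there is one. We omit the stars, and ``implies'' refers to
provability modulo $\cR$. There is no regular proof of $\vde \bot$, so
$\cR$ is consistent.

We use a self-referential program, as in \cite{Kripke}. By the recursion
theorem, there is a program $p$ with the following behaviour, where $O(x)$
is the $\Sigma_1$ proposition ``$p$ returns $x$''. It enumerates the closed
propositions whose translation is provable and, on meeting one of the form
$\neg O(n)$, it returns $n$. If it did return $n$, HA would prove $O(n)$
and $\cR$ would be inconsistent. Hence each $O(n)$ is consistent modulo
$\cR$. On the other hand, HA proves that $O(x)$ holds for at most one $x$.

\smallskip\noindent{\em Markov's principle.}
This case is the familiar conflict between this principle and Harrop's
rule. The denial $\neg\neg(O(0) \vee O(1))$ implies $O(0) \vee O(1)$. By
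Proposition \ref{denial} it implies one of the two, say $O(0)$. Then
$O(1)$ implies $O(0)$, and $O(1)$ is inconsistent.

\smallskip\noindent{\em Choice and Church's thesis.}
Let $F(f,x)$ say that the value of $f$ at $x$ is $0$, and let
$$G = \forall x~(\neg O(x+2) \vee \neg O(0))$$
$$C(f) = \forall x~((F(f,x) \wedge \neg O(x+2)) \vee
(\neg F(f,x) \wedge \neg O(0)))$$
Both theories prove $G \imp \exists f~C(f)$. Go up a regular proof of
$G \vde \exists f~C(f)$, taking the second premise of each $\imp$-left and
the first premise of each $\vee$-left. The hypotheses met are $G$, $\bot$
and propositions of the forms
$$D(t) \imp (\neg O(t+2) \vee \neg O(0)) \qquad
\neg O(t+2) \vee \neg O(0) \qquad \neg O(t+2)$$
None is atomic, so one reaches $\bot$-left or $\exists$-right. Let
$t_1, \ldots, t_m$ be the terms of the successive rules $\vee$-left. The
first premises of the rules $\imp$-left, and the last rule, show that
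\begin{itemize}
\item[(i)] $G, \neg O(t_1+2), \ldots, \neg O(t_{i-1}+2)$ imply $D(t_i)$,
\item[(ii)] $G, \neg O(t_1+2), \ldots, \neg O(t_m+2)$ imply
$D(u) \wedge C(u)$, for some term $u$.
\end{itemize}
So the choice function $u$ is fixed after looking at finitely many
instances of $G$. We now change the hypothesis at another instance.
Consider the sets of denials
$$\Delta = \{\forall x~\neg O(x+2)\} \qquad
\Delta_n = \{\forall x~(\neg x = n \imp \neg O(x+2)),~\neg O(0)\}$$
Each of them implies $G$. Moreover $O(0)$ implies $\Delta$, $O(n+2)$
implies $\Delta_n$, and $O(1)$ implies both.

By (i) and induction on $i$, $\Delta$ implies $D(t_i)$ and
$\neg O(t_i+2)$. As $\Delta$ is consistent, it implies $t_i = n$ for at
most one $n$ for each $i$. Choose $n$ different from all these numbers. By
Proposition \ref{denial}, $\Delta$ implies $\neg t_i = n$ for all $i$.

The set $\Delta_n$ also implies $\neg O(t_i+2)$, by induction on $i$.
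Indeed, by (i) it implies $D(t_i)$. So by Proposition \ref{denial} it
implies $t_i = n$ or it implies $\neg t_i = n$. The first case would make
$O(1)$ inconsistent, and the second gives $\neg O(t_i+2)$.

By (ii), both $\Delta$ and $\Delta_n$ thus imply
$$(F(u,n) \wedge \neg O(n+2)) \vee (\neg F(u,n) \wedge \neg O(0))$$
and each of them implies one of the two sides. As $O(0)$ is consistent,
$\Delta$ implies the left one. As $O(n+2)$ is consistent, $\Delta_n$
implies the right one. Hence $O(1)$ implies $F(u,n)$ and $\neg F(u,n)$, a
contradiction. \qed
\end{proof}

Faithfulness is not assumed. So the theorem also applies to stronger
theories, such as arithmetic in finite types with the axiom of choice, or
constructive set theory with countable choice.

\section{Normalization}

We now turn to natural deduction, with the proof-terms and the reduction
rules of \cite{Dowek02,DW}. In particular, $i(\pi)$, $j(\pi)$ and
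$\delta(\pi_1, \alpha\,\pi_2, \beta\,\pi_3)$ are the introductions and the
elimination of disjunction, and $\lambda x~\pi$ and $(\pi~t)$ those of the
universal quantifier. A system is {\em normalizing} if all its proofs are
strongly normalizable.

\subsection{Propositional theories}

A theory is {\em closed under Visser's rules} if the following holds for
every $n \geq 0$ and $\Gamma = \{A_1 \imp B_1, \ldots, A_n \imp B_n\}$.
Whenever $\cT, \Gamma \vdash A_{n+1} \vee A_{n+2}$, there is a
$j \leq n+2$ such that $\cT, \Gamma \vdash A_j$. For $n = 0$ this is the
disjunction property.

A proposition $B$ is {\em projective} if there is a substitution $\sigma$
such that $\vdash \sigma B$ and $B \vdash P \eqv \sigma P$ for every symbol
$P$. We use two results.
\begin{itemize}
\item (Ghilardi \cite{Ghilardi}) For each $A$ there is a finite set
$\Pi_A$ of projective propositions implying $A$, such that every
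substitution that makes $A$ provable makes an element of $\Pi_A$ provable.
\item (Iemhoff \cite{Iemhoff}) Every admissible rule of intuitionistic
propositional logic is derivable from the rules inferring
$(\bigvee_{j \leq n+2} (\bigwedge \Gamma \imp A_j)) \vee C$ from
$(\bigwedge \Gamma \imp (A_{n+1} \vee A_{n+2})) \vee C$.
\end{itemize}

\begin{theorem}
\label{prop}
For a propositional theory $\cT$, finite or not, the following conditions
are equivalent.
\begin{enumerate}
\item $\cT$ has a cut free presentation.
\item $\cT$ is consistent and closed under Visser's rules.
\item $\cT$ has a non polarized orthogonal presentation that is cut free
and normalizing.
\end{enumerate}
If $\cT$ and its language are finite, the latter can be taken finite and
terminating.
\end{theorem}

\begin{proof}
Clearly (3) implies (1). There is no regular proof of $\vde \bot$, and the
last rule of a regular proof of $\Gamma \vde A_{n+1} \vee A_{n+2}$ has a
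premise $\Gamma \vde A_j$. So (1) implies (2).

Assume (2), and let $A$ be a theorem of $\cT$. The rule inferring
$\bigvee \Pi_A$ from $A$ is admissible, so $\cT \vdash \bigvee \Pi_A$. By
consistency and the disjunction property, $A$ follows from a projective
theorem of $\cT$. Hence there are projective theorems $B_0, B_1, \ldots$,
with substitutions $\sigma_0, \sigma_1, \ldots$, such that
$B_{n+1} \vdash B_n$ and each axiom follows from some $B_n$.

Take copies $P^{(n)}$ of each symbol, with $P^{(0)} = P$, and the rules
$$P^{(n)} \lra (\sigma_n P)^{(n+1)}$$
The proposition $B_n^{(n)}$ rewrites to $(\sigma_n B_n)^{(n+1)}$, so it is
provable. As $B_{n+1}^{(n+1)}$ is provable, so is $B_n^{(n+1)}$, and
therefore $P^{(n+1)} \eqv P^{(n)}$. Thus each $B_n^{(0)}$ is provable, and
so is each axiom. Conversely, erasing the superscripts turns each rule
into an equivalence provable in $\cT$. So these rules present $\cT$.

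A proof uses finitely many rules, and these form a confluent and
terminating system. Replacing each proposition by its normal form for this
system gives a proof of pure logic with the same proof-term, which is thus
strongly normalizable. Cut elimination follows in the same way, from
Gentzen's theorem and Proposition \ref{regular}(1). If $\cT$ is finite, we
take $B_0$ implying all the axioms and keep only the rules for $n = 0$.
\qed
\end{proof}

\subsection{Quantifiers}

Theorem \ref{main} cannot be strengthened in the same way, because proof
reduction does not look at terms.

\begin{proposition}
\label{nonorm}
The theory formed with the axioms $P(a)$, $\neg P(b)$ and
$\neg\neg\forall x~(P(x) \vee \neg P(x))$ has a cut free presentation. But
no non confusing congruence modulo which these axioms are provable is
normalizing.
\end{proposition}

\begin{proof}
The first statement follows from Proposition \ref{harrop} and Theorem
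\ref{main}. For the second, let $\pi_1$, $\pi_2$, $\pi_3$ be proofs of the
three axioms and $\omega$ a proof variable of $\bot$. The term
$$\kappa = \lambda \varphi~\delta((\varphi~a),~
\alpha~\delta((\varphi~b),~\alpha'\,(\pi_2~\alpha'),~\beta'\,\omega),~
\beta~(\beta~\pi_1))$$
is a proof of $\neg \forall x~(P(x) \vee \neg P(x))$, so
$(\pi_3~\kappa)$ is a proof of $\bot$. Call a proof {\em good} if it has
no free proof variable except $\omega$, and $\omega$ occurs only in copies
of $\kappa$. We show that if the weak head reduction of a good proof
terminates, it ends with a good introduction. As no introduction is a
proof of $\bot$, the reduction of $(\pi_3~\kappa)$ is then infinite.

We use induction on the length of the reduction. A good proof has no head
variable, so if it is in weak head normal form, it is an introduction. If
the head redex is not of the form $(\kappa~\rho)$, the reduct is good.
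Otherwise, the reduction goes on by evaluating $(\rho~a)$. By the
induction hypothesis, this gives a good proof $i(\tau)$ or $j(\tau)$. With
$j(\tau)$, the redex has been replaced by the good proof $(\tau~\pi_1)$.
With $i(\tau)$, the proof $(\rho~b)$ is evaluated next, again to a good
introduction. As $(\rho~a)$ and $(\rho~b)$ are equal once terms are
erased, this introduction has the form $i(\tau')$. The redex has then been
replaced by the good proof $(\pi_2~\tau')$. In both cases we conclude with
the induction hypothesis. \qed
\end{proof}

\subsection{Super-consistency}

The same feature of proof reduction can also prevent a loop. A system is
{\em super-consistent} if it has a model in every full, ordered and
complete truth values algebra, and in particular in $\{0,1\}$ \cite{TVA}.
A {\em pre-model} is a model whose truth values are reducibility
candidates, and a system that has one is normalizing \cite{DW}.

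We recall the facts we need; see \cite{DW,DWarith}. Candidates are closed
under non empty intersections. There is a least one, $M$, and a greatest
one, the set $\SN$ of strongly normalizable proofs, which interprets
$\bot$. Implication is decreasing in its first argument and increasing in
its second. The disjunction $X \vee Y$ is the set of the $\pi \in \SN$ such
that $\tau \in X$ whenever $\pi$ reduces to $i(\tau)$, and $\tau \in Y$
whenever $\pi$ reduces to $j(\tau)$. The universal quantification of a
family $(X_v)$ is $\Pi(\bigcap_v X_v)$, where $\Pi(X)$ is the set of the
$\pi \in \SN$ such that, whenever $\pi$ reduces to $\lambda x~\tau$, all
the $[t/x]\tau$ are in $X$.

The definition of disjunction gives the identity
\begin{equation}
\label{uniform}
\bigcap_v (X_v \vee Y_v) = (\bigcap_v X_v) \vee (\bigcap_v Y_v)
\end{equation}
It is a form of the uniformity principle of realizability, and it fails in
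$\{0,1\}$. We use it by inserting a disjunction in the terminating version
of Russell's paradox of \cite{DW}.

\begin{theorem}
\label{super}
Let $r$ be a constant. The confluent and terminating system
$$r \in r \lra \neg \forall y~(y \in r \vee
\neg \forall z~(r \in z \imp y \in z))$$
is normalizing, but has no two-valued model. In particular, it is not
super-consistent.
\end{theorem}

\begin{proof}
The system is orthogonal and its right hand side is normal. Write this
right hand side $\neg G$, and consider a two-valued structure. If
$r \in r$ is true, then for each $y$ either $y \in r$ is true or $z = r$
refutes the inner quantification, so $G$ is true. If $r \in r$ is false,
then $y = r$ refutes $G$. Thus $r \in r$ and $\neg G$ never have the same
value.

We now build a pre-model on a domain $\{r,0,1\}$. Let $X$ be a candidate,
to be chosen later. We let $|r \in r| = X$ and $|0 \in w| = M$ for all
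$w$, and $|v \in w| = \SN$ in the other cases. Let
$$L_v = \Pi(\bigcap_w (|r \in w| \imp |v \in w|))
\qquad L = \Pi(\SN \imp \SN)$$
Taking $w = 1$ shows that $L_v \subseteq L$ for all $v$. Moreover
$L_1 = L$, because $(\SN \imp \SN) \subseteq (X \imp \SN)$. Hence
$\bigcap_v (L_v \imp \SN) = (L \imp \SN)$. We also have
$\bigcap_v |v \in r| = M$. By (\ref{uniform}),
$$|G| = \Pi(M \vee (L \imp \SN))$$
This candidate does not depend on $X$. So we can choose
$X = (|G| \imp \SN)$, and the two sides of the rule have the same value.
\qed
\end{proof}

\section*{Conclusion}

A constructive theory can be given by computation rules, with cut
elimination, exactly when its models can be extended from an upward closed
set of worlds to all the worlds. In classical logic such a set is either
empty or full, and this explains why consistency is the only condition
there. In constructive logic the condition is stronger than the
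disjunction and witness properties. Countable choice, Church's thesis and
Markov's principle have realizability interpretations, and yet no
effective choice of rewrite rules, with the connectives keeping their
meaning, gives them cut free proofs.

The systems of Theorem \ref{main} settle a question of existence. They are
not meant for proof search, since they release all the axioms at the first
atomic proposition. This shows how little cut elimination guarantees by
itself, even when the system is finite, confluent and terminating.

Normalization guarantees more, and there our answer is complete for
propositional theories only. Which first-order theories have a normalizing
presentation, or a faithful normalizing interpretation, remains open. For
presentations, Proposition \ref{nonorm} shows that the extension property
is not sufficient. Theorem \ref{super} shows that the answer cannot
require the existence of a two-valued model.

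\end{document}
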